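\documentclass[12pt]{article}
\usepackage{a4, amssymb, amsmath, amsthm}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\dd}{\mathfrak d}
\newcommand{\q}{\mathfrak q}
\newcommand{\lag}{\mathfrak l}
\newcommand{\uu}{\mathfrak u}
\newcommand{\kk}{\mathfrak k}
\newcommand{\fa}{\mathfrak a}
\newcommand{\p}{\mathfrak p}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
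\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\begin{document}

\title{Poisson homogeneous spaces, Lagrangian subalgebras, and the
Dixmier--Moeglin equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \cite{LLS} Launois and Le\'on S\'anchez proved the Poisson
Dixmier--Moeglin equivalence for cocommutative affine Poisson--Hopf algebras,
leaving the general case open. We prove it for all affine Poisson--Hopf
algebras in characteristic zero, and for all Poisson homogeneous spaces of
algebraic Poisson groups. The proof describes the Poisson primitive spectrum
through orbits on the variety of Lagrangian subalgebras of the double. We then
use the same method to verify the Bell--Leung conjecture for all cleft
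extensions of enveloping algebras by commutative affine Hopf algebras.
\end{abstract}

\section{Introduction}

Dixmier and Moeglin \cite{Di, Mo} showed that three conditions on a prime ideal
$P$ of the enveloping algebra of a finite-dimensional complex Lie algebra are
equivalent: $P$ is primitive; $P$ is locally closed in the prime spectrum; $P$
is rational. The last condition means that the center of the Goldie quotient
ring of the factor algebra is algebraic over the ground field. A noetherian
algebra with this property is said to satisfy the {\it Dixmier--Moeglin
equivalence}.

The three conditions have analogues for a Poisson prime ideal $P$ of an affine
(i.e., finitely generated commutative) Poisson algebra $A$, see \cite{Oh}. One
calls $P$ {\it Poisson primitive} if it is the largest Poisson ideal contained
in some maximal ideal, {\it Poisson locally closed} if it is locally closed
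among the Poisson primes, and {\it Poisson rational} if the Poisson center of
$\Frac(A/P)$ is algebraic over the ground field. Over $\mathbb C$ the Poisson
primitive ideals define the Zariski closures of the symplectic leaves. In
characteristic zero, locally closed ideals are primitive and primitive ideals
are rational. Brown and Gordon \cite{BGo} asked whether the three classes always
coincide. Goodearl \cite{Go} proved that they do if a torus acts rationally on
$A$ with finitely many stable Poisson primes. Later Bell, Launois, Le\'on
S\'anchez, and Moosa \cite{BLLM} found counterexamples in every dimension
greater than three.

A Hopf structure is expected to exclude such examples. Bell and Leung \cite{BL}
conjectured the Dixmier--Moeglin equivalence for affine noetherian Hopf algebras
of finite Gelfand--Kirillov dimension and proved it in the cocommutative case.
Bell, Le\'on S\'anchez, and Moosa \cite{BLM} treated Hopf Ore extensions of
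commutative Hopf algebras, using the model theory of algebraic groups with a
compatible vector field. On the Poisson side, Launois and Le\'on S\'anchez
\cite{LLS} extended this technique and obtained the equivalence for
cocommutative affine Poisson--Hopf algebras, that is, for {\it commutative}
Poisson groups. To our knowledge the case of an arbitrary Poisson group has
remained open. In that case the leaves need not be algebraic, there need not be
a suitable torus action, and the Hamiltonian vector fields are no longer
generated by multiplicative ones.

Independently of these questions, the geometry of a Poisson group $G$ has long
been studied through the double $\dd=\g\oplus\g^*$ of its Lie bialgebra.
Semenov-Tian-Shansky \cite{STS} identified the symplectic leaves with the orbits
of the dressing action. Drinfeld \cite{Dr} attached a Lagrangian subalgebra
$\lag\subset\dd$ to each point of a Poisson homogeneous space. These
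constructions were developed in \cite{EL, Lu, LY} and led to explicit
descriptions of the leaves for reductive groups \cite{HL, Ya}.

We use Drinfeld's construction, as recalled in the treatment of twisting by
Karolinsky and Stolin
\cite[Section~3]{KS}. They identify the twists of a Lie bialgebra with the
Lagrangian subalgebras of $\dd$ complementary to $\g$, and observe that twisting
a Poisson homogeneous space changes neither $\dd$ nor $\lag$. In their work one
twist is chosen to simplify an r-matrix. We use a whole family: each $g\in G$
gives the twist $\Ad_{g^{-1}}\g^*$. If $\lag$ is held fixed and the twist
varies, the Hamiltonian flows become the flows of the linear operators $\ad a$,
$a\in\lag$, on a Grassmannian. Moreover, the map from $G$ to the family of twists
is a principal bundle with an algebraic structure group. The base of this bundle
is controlled by Rosenlicht's theorem and its fibers by differential Galois
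theory.

In this way we prove the Poisson Dixmier--Moeglin equivalence for every Poisson
homogeneous space of an algebraic Poisson group (Theorem~\ref{main}), and hence
for every affine Poisson--Hopf algebra (Corollary~\ref{PH} and
Theorem~\ref{field}). We do not assume that $\dd$ or $\lag$ is the Lie algebra
of an algebraic group. The method also gives new cases of the Bell--Leung
conjecture (Theorem~\ref{hopf}). We do not prove that conjecture in general.

Section~\ref{sbundle} contains the definitions and a statement on principal
bundles. In Section~\ref{sdress} we establish the equivalence for dressing
vector fields on an algebraic group. In Section~\ref{spoisson} we apply this to
Poisson homogeneous spaces and describe their Poisson primitive spectra.
Section~\ref{snc} passes from vector fields to noncommutative algebras, and
Section~\ref{shopf} deals with Hopf algebras. Appendix~A removes the assumption
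that the ground field is algebraically closed.

\section{Invariant subvarieties and principal bundles}\label{sbundle}

Except in Appendix A, the ground field $k$ is algebraically closed of
characteristic zero. Varieties are reduced but may be reducible, and points are
closed points.

Let $X$ be a variety and $\F$ a subsheaf of its sheaf of derivations. We need two
cases. In the first, $X$ is a Poisson variety and $\F$ is generated by the
Hamiltonian vector fields. In the second, $\F$ is generated by a family
$(v_a)_{a\in\fa}$ of global vector fields, and we call $X$ an {\it
$\fa$-variety}. Morphisms of $\fa$-varieties are required to relate $v_a$ to
$v_a$ for all $a$.

A closed subvariety $Y\subset X$ is {\it invariant} if its ideal sheaf is stable
under $\F$. Equivalently, $\F$ is tangent to $Y$ at all points of a dense open
subset of $Y$. We use the following standard facts, see \cite{Se}. The zero set
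of a stable ideal sheaf is invariant. The irreducible components and the
singular locus of an invariant subvariety are invariant, and so are
intersections and closures of unions of invariant subvarieties. For morphisms of
$\fa$-varieties, preimages and closures of images of invariant subvarieties are
invariant.

Call $X$ {\it simple} if it is nonempty and its only invariant closed
subvarieties are $\emptyset$ and $X$. A simple variety is irreducible and
smooth, and its nonempty open subsets are simple. For $x\in X$ let $\langle
x\rangle$ be the smallest invariant closed subvariety containing $x$; it is
irreducible. The {\it core} of $x$ is the set of all $y$ with $\langle
y\rangle=\langle x\rangle$.

Let $Y\subset X$ be irreducible, closed, and invariant. Denote by $C(Y)$ the
field of rational functions on $Y$ annihilated by $\F$. We say that $Y$ is

\begin{itemize}
\item {\it isolated} if the union of its proper invariant closed subvarieties is
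not dense in $Y$;
\item {\it primitive} if $Y=\langle x\rangle$ for some $x$;
\item {\it rational} if $C(Y)=k$.
\end{itemize}

For an affine Poisson variety these conditions say that the ideal of $Y$ is
Poisson locally closed, Poisson primitive, and Poisson rational, respectively.
We say that $X$ satisfies the Dixmier--Moeglin equivalence if they are equivalent
for all $Y$. The next lemma is well known (cf.~\cite{Oh, Go}).

\begin{lemma}\label{easy}
1. $Y$ is isolated iff it has a simple open subset. In this case the points $x$
with $\langle x\rangle=Y$ form a nonempty simple open subset of $Y$.

2. Isolated subvarieties are primitive, and primitive subvarieties are rational.
\end{lemma}

\begin{proof}
Let $N$ be the closure of the union of the proper invariant closed subvarieties
of $Y$. It is invariant. If $N\neq Y$, then $Y\setminus N$ is simple and consists
exactly of the points $x$ with $\langle x\rangle=Y$. Conversely, a simple open
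subset of $Y$ meets no proper invariant closed subvariety. This gives the first
statement and the first half of the second.

Let $Y=\langle x\rangle$ and $f\in C(Y)$. The ideal sheaf of denominators of $f$
is nonzero and stable, so $f$ is regular at $x$. The closure of the set where $f$
is regular and equal to $f(x)$ is invariant and contains $x$. Hence $f=f(x)$.
\end{proof}

The following proposition is a geometric form of the basic construction of
differential Galois theory \cite{Ko}. The idea of proving the Dixmier--Moeglin
equivalence along a tower of fibrations governed by algebraic groups comes from
\cite{BLM}.

\begin{proposition}\label{bundle}
Let $K$ be an algebraic group and let $\varphi:E\to Y$ be a morphism of
$\fa$-varieties which is a principal $K$-bundle. Assume that $Y$ is simple and
that $K$ preserves each vector field $v_a$ on $E$. Choose a minimal nonempty
invariant closed subvariety $Z\subset E$, and let $\Gamma\subset K$ be its
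stabilizer.

1. Over a nonempty open subset of $Y$, the map $Z\to Y$ is a principal
$\Gamma$-bundle.

2. The rational subvarieties of $E$ are exactly the $K$-translates of $Z$. They
are simple and form a partition of $E$.
\end{proposition}

\begin{proof}
The translates of $Z$ are simple, so any two of them are equal or disjoint. Since
$Y$ is simple, every nonempty invariant closed subvariety of $E$ has dense image
in $Y$. As $Z$ is smooth, there is a nonempty open $Y_0\subset Y$ over which
$Z\to Y$ is smooth and surjective. We mark restriction to $Y_0$ by the subscript
$0$.

If $z$ and $\gamma z$ both lie in $Z$, then $\gamma\in\Gamma$. Therefore the
closed embedding $\Gamma\times Z_0\to Z_0\times_{Y_0}Z_0$ is bijective. Its
target is smooth, so it is an isomorphism. This proves the first statement. It
follows that $E_0=K\times^\Gamma Z_0$, and we obtain a morphism $\theta:E_0\to
K/\Gamma$ whose fibers are the translates of $Z_0$. The fields $v_a$ are tangent
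to these fibers.

Let $W\subset E$ be rational. Then $W_0$ is dense in $W$. The pullback to $W_0$
of a rational function on $\overline{\theta(W_0)}$ belongs to $C(W)=k$. Hence
$\theta$ is constant on $W_0$, and $W$ is contained in a translate of $Z$. By
minimality it equals that translate. Conversely, the translates are rational by
Lemma~\ref{easy}. They cover $E$ because $\langle e\rangle$ is rational for every
$e\in E$.
\end{proof}

\section{Dressing vector fields and the Grassmannian}\label{sdress}

Let $G$ be an algebraic group, not necessarily connected or affine, and let
$\g=\Lie G$. Suppose we are given the following data:

\begin{itemize}
\item[(a)] a finite-dimensional Lie algebra $\dd\supset\g$ and an algebraic
action $\Ad$ of $G$ on $\dd$ by automorphisms, which extends the adjoint action
on $\g$ and has differential $b\mapsto\ad b$;
\item[(b)] a Lie subalgebra $\q\subset\dd$ with $\dd=\g\oplus\q$ as a vector
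space;
\item[(c)] a subspace $\lag\subset\dd$.
\end{itemize}

Let $\Gr$ be the Grassmannian of subspaces of $\dd$ of dimension $\dim\q$. Put
$$\varphi:G\to\Gr,\quad \varphi(g)=\Ad_{g^{-1}}\q,\qquad K=\{g\in G\mid
\Ad_g\q=\q\}.$$
The image $\Omega=\varphi(G)$ is a $G$-orbit. So it is locally closed, and
$\varphi:G\to\Omega$ is a principal bundle for the action of $K$ by left
translations. Each $\varphi(g)$ is a subalgebra complementary to $\g$. For
$a\in\dd$ define a regular vector field on $G$ by
\begin{equation}\label{va}
v_a(g)=(L_g)_*b,\quad\mbox{where } b\in\g,\ \ a-b\in\varphi(g).
\end{equation}
For $a\in\g$ this is the left invariant field. When $\dd$ is the double of a Lie
bialgebra, the $v_a$ are the dressing vector fields of \cite{STS}. We regard $G$
as an $\lag$-variety by means of the fields $v_a$, $a\in\lag$.

Denote by $\widehat L$ the smallest closed subgroup of $\GL(\dd)$ whose Lie
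algebra contains $\ad\lag$. It is connected. For an $\widehat L$-orbit
$O\subset\Gr$ that meets $\Omega$, put $E_O=\varphi^{-1}(O)$.

\begin{theorem}\label{dress}
1. The $\lag$-variety $G$ satisfies the Dixmier--Moeglin equivalence.

2. Each $E_O$ is a union of cores, and $K$ permutes these cores transitively.
\end{theorem}

We need two lemmas. Make $\Gr$ into an $\lag$-variety by assigning to $a$ the
vector field $\bar v_a$ induced by $-\ad a\in\mathfrak{gl}(\dd)$. Its value at
$w\in\Gr$ is the linear map $w\to\dd/w$, $c\mapsto-[a,c]$.

\begin{lemma}\label{linear}
The fields $v_a$ are $K$-invariant, and $\varphi$ is a morphism of
$\lag$-varieties.
\end{lemma}

\begin{proof}
The element $b$ in (\ref{va}) depends only on $a$ and $\varphi(g)$, which gives
the invariance. Since $\varphi(gh)=\Ad_{h^{-1}}\varphi(g)$, we have
$\varphi_*v_a(g)=\bar v_b(\varphi(g))$. Now $\varphi(g)$ is a subalgebra that
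contains $a-b$, so $\bar v_{a-b}$ vanishes at $\varphi(g)$. Hence
$\varphi_*v_a(g)=\bar v_a(\varphi(g))$.
\end{proof}

\begin{lemma}\label{orbits}
A closed subvariety of $\Gr$ is invariant iff it is $\widehat L$-stable. The
$\widehat L$-orbits are simple, and every rational subvariety of $\Gr$ is the
closure of an orbit.
\end{lemma}

\begin{proof}
The stabilizer of a closed subvariety $W$ in $\GL(\dd)$ is a closed subgroup. In
characteristic zero its Lie algebra consists of the operators whose vector fields
are tangent to $W$. This proves the first claim and shows that orbits are simple.
If an irreducible $\widehat L$-stable $W$ has no dense orbit, then by
Rosenlicht's theorem \cite{Ro} it carries a nonconstant $\widehat L$-invariant
rational function. This function belongs to $C(W)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dress}]
By Lemma~\ref{linear} the closure $\overline\Omega$ is invariant, and so it is
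$\widehat L$-stable. Let $O$ be an orbit that meets $\Omega$. Then
$O\subset\overline\Omega$, so $O\cap\Omega$ is open in $O$ and therefore simple.
The set $E_O$ is open in the invariant closed subvariety $\varphi^{-1}(\overline
O)$, and Proposition~\ref{bundle} applies to $E_O\to O\cap\Omega$. It partitions
$E_O$ into simple closed subvarieties, which we call pieces. They are permuted
transitively by $K$.

Let $Y\subset G$ be rational, and let $W$ be the closure of $\varphi(Y)$ in
$\Gr$. The field $C(W)$ embeds into $C(Y)$, so $W$ is rational. By
Lemma~\ref{orbits}, $W=\overline O$ for an orbit $O$, and this orbit meets
$\varphi(Y)\subset\Omega$. Then $Y\cap E_O$ is a dense open subset of $Y$ and a
rational subvariety of $E_O$. By Proposition~\ref{bundle} it is a piece, so it is
simple. Lemma~\ref{easy} shows that $Y$ is isolated, and the first statement
follows.

If $g$ lies in a piece $Z\subset E_O$, then $\langle g\rangle=\overline Z$. This
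closure determines $\overline O=\overline{\varphi(\overline Z)}$, and then it
determines $Z=\overline Z\cap E_O$. The pieces cover $G$, so they are exactly the
cores.
\end{proof}

\section{Poisson homogeneous spaces}\label{spoisson}

Now let $(G,\pi_G)$ be a connected algebraic Poisson group. Put
$s(g)=(R_{g^{-1}})_*\pi_G(g)\in\wedge^2\g$. Multiplicativity of $\pi_G$ means
that $s(gh)=s(g)+\Ad_gs(h)$, and the differential of $s$ at the identity is the
cobracket $\delta$ of $\g$. Let $\dd=\g\oplus\g^*$ be the double. For
$\xi\in\g^*$ write $g\xi=\xi\circ\Ad_{g^{-1}}$ and $\iota_\xi=\xi\otimes\id$.
Following \cite{Dr}, set
\begin{equation}\label{Ad}
\Ad_g(b+\xi)=\Ad_gb+\iota_{g\xi}s(g)+g\xi,\qquad b\in\g,\ \xi\in\g^*.
\end{equation}
The cocycle identity for $s$ shows that this is an algebraic action of $G$ on
$\dd$. Its differential is the adjoint action of $\g$ on $\dd$. Since $G$ is
connected, it acts by automorphisms. Thus (a) and (b) hold with $\q=\g^*$.

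By (\ref{Ad}), $K$ is the zero set of $\pi_G$, and $\varphi(g)$ is the graph of
$s(g^{-1})$. In the terminology of \cite{KS}, $\varphi(g)$ is the Lagrangian
subalgebra that defines the twist of $\delta$ by $s(g^{-1})$. So $\Omega$ is a
family of twists of $\delta$.

A {\it Poisson homogeneous space} is a Poisson variety $(X,\pi)$ with a
transitive action $G\times X\to X$ that is a Poisson map. Let $\sigma_x:\g\to
T_xX$ be the infinitesimal action at $x$. The action is Poisson iff
\begin{equation}\label{action}
\pi(gx)=g_*\pi(x)+(\sigma_{gx}\otimes\sigma_{gx})s(g).
\end{equation}
In particular, $K$ acts on $X$ by Poisson automorphisms. Identify $T^*_xX$ with
$(\ker\sigma_x)^\perp\subset\g^*$, and let $\pi_x^\sharp(\xi)=\iota_\xi\pi(x)$.
Drinfeld's Lagrangian subalgebra at $x$ is
$$\lag_x=\{b+\xi\mid b\in\g,\ \xi\in T_x^*X,\ \sigma_x(b)=\pi_x^\sharp(\xi)\}.$$
Comparison of (\ref{Ad}) and (\ref{action}) gives Drinfeld's identity
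$\lag_{gx}=\Ad_g\lag_x$.

Fix $x_0\in X$ with stabilizer $U$, and put $\uu=\Lie U$ and $\lag=\lag_{x_0}$.
Then $\uu\subset\lag$. Let $p:G\to X$, $p(g)=gx_0$. We use $\lag$ as the datum
(c). The group $\widehat L$ preserves the bracket and the canonical form of
$\dd$, so the orbits that meet $\Omega$ consist of Lagrangian subalgebras.

\begin{theorem}\label{main}
Every Poisson homogeneous space $X$ of a connected algebraic Poisson group
satisfies the Poisson Dixmier--Moeglin equivalence. Its cores are smooth locally
closed subvarieties.
\end{theorem}

The link with Section~\ref{sdress} is the following lemma. It is a form of Lu's
description of the cotangent Lie algebroid of $X$, see \cite{Lu}.

\begin{lemma}\label{distr}
For every $g\in G$ we have $\{v_a(g)\mid a\in\lag\}=p_*^{-1}(\im\pi^\sharp_{p(g)})$.
\end{lemma}

\begin{proof}
Let $a\in\lag$, and let $b$ be as in (\ref{va}). Then $\Ad_gb$ is the
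$\g$-component of $\Ad_ga\in\g\oplus\g^*$, and
$p_*v_a(g)=\sigma_{p(g)}(\Ad_gb)$. As $a$ runs over $\lag$, the element $\Ad_ga$
runs over $\lag_{p(g)}$. By the definition of $\lag_{p(g)}$, the vectors
$p_*v_a(g)$ therefore fill $\im\pi^\sharp_{p(g)}$. The vectors $v_a(g)$ with
$a\in\uu$ fill the kernel of $p_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The map $p$ is a principal $U$-bundle. By Lemma~\ref{distr}, a closed subvariety
$Y\subset X$ is invariant iff $p^{-1}(Y)$ is $\lag$-invariant. Likewise, a
rational function on $Y$ is Poisson central iff its pullback is annihilated by
all $v_a$, $a\in\lag$.

Suppose $Y$ is rational. Let $\tilde Y$ be an irreducible component of
$p^{-1}(Y)$ and let $U_1\subset U$ be its stabilizer. The group $U$ permutes the
components transitively. Hence $p(\tilde Y)=Y$ and $k(\tilde Y)^{U_1}=k(Y)$.

The distribution in Lemma~\ref{distr} is $U$-invariant, so $U_1$ acts on
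$C(\tilde Y)$. The identity component $U^0$ acts trivially because
$\uu\subset\lag$. Thus the finite group $U_1/U^0$ acts on $C(\tilde Y)$ with
fixed field $C(Y)=k$. It follows that $C(\tilde Y)=k$.

By Theorem~\ref{dress}, $\tilde Y$ has a simple open subset $V$. If
$Y'\subsetneq Y$ is closed and invariant, then $p^{-1}(Y')\cap\tilde Y$ is a
proper invariant closed subvariety of $\tilde Y$, so it misses $V$. Thus every
such $Y'$ misses $p(V)$, which contains a dense open subset of $Y$. Hence $Y$ is
isolated. Both assertions now follow from Lemma~\ref{easy}.
\end{proof}

\begin{corollary}\label{PH}
Every affine Poisson--Hopf algebra over $k$ satisfies the Poisson
Dixmier--Moeglin equivalence.
\end{corollary}

\begin{proof}
By Cartier's theorem such an algebra is reduced, so it is the coordinate ring of
an affine Poisson group. Each connected component of this group is a Poisson
homogeneous space of the identity component.
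\end{proof}

The proof also gives a parametrization of the Poisson primitive spectrum.

\begin{theorem}\label{param}
Assume that $U$ is connected. Then $X$ is the disjoint union of the sets
$p(E_O)$, where $O$ runs over the $\widehat L$-orbits of Lagrangian subalgebras
that meet $\Omega$. Each $p(E_O)$ is a union of cores, and $K$ permutes these
cores transitively. Consequently the primitive subvarieties of $X$ are in
$K$-equivariant bijection with
$$\bigsqcup_O K/\Gamma_O,$$
where $\Gamma_O$ is the stabilizer of one core in $p(E_O)$.
\end{theorem}

\begin{proof}
Since $U$ is connected and $\uu\subset\lag$, every $\lag$-invariant closed
subvariety of $G$ is stable under right translations by $U$. So $Y\mapsto
p^{-1}(Y)$ is a $K$-equivariant bijection between the invariant closed
subvarieties of $X$ and those of $G$. Hence the cores of $G$ are the preimages of
the cores of $X$, and Theorem~\ref{dress} applies.
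\end{proof}

Transitivity of the action can be weakened. The next statement covers, for
example, the variety of Lagrangian subalgebras with the Poisson structure of
Evens and Lu \cite{EL}.

\begin{corollary}
Let $X$ be a Poisson variety with a Poisson action of $G$. Assume that the
Hamiltonian vector fields are tangent to the $G$-orbits. Then $X$ satisfies the
Poisson Dixmier--Moeglin equivalence.
\end{corollary}

\begin{proof}
Let $Y$ be rational and put $W=\overline{GY}$. The domain of a $G$-invariant
rational function on $W$ is $G$-stable, so it meets $Y$. The restriction of this
function to $Y$ is Poisson central, hence constant. Then the function is constant
on $W$. By Rosenlicht's theorem $W$ has an open orbit $X'$. This orbit meets $Y$
and is a Poisson homogeneous space. By Theorem~\ref{main}, $Y\cap X'$ has a
simple open subset, and this subset is open in $Y$.
\end{proof}

\begin{remark}
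For a semisimple group with its standard Poisson structure and $X=G$, the group
$K$ is a maximal torus, $\Omega$ is open in the product of two flag varieties,
and there are finitely many orbits $O$. Theorem~\ref{param} then gives the
familiar finite stratification, cf.~\cite{HL, Go}. The next example shows that in
general the groups $\Gamma_O$ do not even vary constructibly.
\end{remark}

\begin{example}
Let $k=\mathbb C$ and $G=(\mathbb C^\times)^3\times\mathbb C$, with coordinates
$t_1,t_2,t_3,z$. Put $e_i=t_i\,\partial/\partial t_i$. Take $\pi_G=z\,e_1\wedge
e_2$, and take $X=G$ with $\pi=e_1\wedge(ze_2+e_3)$. Then $K=(\mathbb
C^\times)^3$, the variety $\Omega$ is the $z$-line, and the orbits $O$ are its
points. The group $\Gamma_z$ is the smallest subtorus whose Lie algebra contains
$e_1$ and $ze_2+e_3$. So the cores have dimension $2$ for $z\in\mathbb Q$ and
dimension $3$ otherwise.
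\end{example}

\section{From vector fields to noncommutative algebras}\label{snc}

Let $R$ be an affine commutative $k$-algebra. We call $S$ a {\it PBW algebra
over} $R$ if it has an exhaustive algebra filtration $R=S_0\subset
S_1\subset\cdots$ such that $\gr S$ is commutative, $S_1/S_0$ is a finitely
generated projective $R$-module, and the natural map $\Sym_R(S_1/S_0)\to\gr S$ is
bijective. Enveloping algebras of Lie algebroids are examples \cite{Ri}.

Commutators with the elements of $\fa:=S_1$ are derivations of $R$. In this
section {\it stable} means stable under $\ad\fa$. A stable prime ideal of $R$ is
called rational or isolated if the corresponding $\fa$-variety is.

\begin{theorem}\label{PBW}
If every rational stable prime ideal of $R$ is isolated, then $S$ satisfies the
Dixmier--Moeglin equivalence.
\end{theorem}

We shall reduce this to enveloping algebras of Lie algebras, which satisfy the
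equivalence over $k$ by \cite{Di, Mo, IS}. The reduction introduces an algebraic
group, so we first quote a result on group actions.

Let an affine algebraic group $\Gamma$ act rationally on a noetherian $k$-algebra
$V$. A proper $\Gamma$-stable ideal $I$ is {\it $\Gamma$-prime} if it does not
contain the product of two strictly larger $\Gamma$-stable ideals. Such an ideal
is semiprime. It is {\it $\Gamma$-rational} if every $\Gamma$-invariant central
element of the Goldie quotient ring of $V/I$ lies in $k$.

\begin{theorem}[Moeglin, Rentschler \cite{MR}; Lorenz \cite{Lo1, Lo2}]\label{Lorenz}
1. Every $\Gamma$-rational ideal of $V$ has the form
$\bigcap_{\gamma\in\Gamma}\gamma I_0$ for some rational ideal $I_0$.

2. If a rational ideal $I_0$ is locally closed in $\Spec V$, then
$\bigcap_\gamma\gamma I_0$ is locally closed among the $\Gamma$-prime ideals.
\hfill $\square$
\end{theorem}

We now begin the proof of Theorem~\ref{PBW}. Since $\gr S$ is commutative and
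affine, $S$ is a noetherian Jacobson ring whose simple modules have only scalar
endomorphisms \cite{Du}. Hence locally closed primes are primitive and primitive
ideals are rational \cite[II.7]{BG}. Fix a rational prime $P\subset S$. We have
to show that it is locally closed.

\begin{lemma}\label{reduce}
We may assume that $R$ is a domain with no nonzero proper stable ideals. We may
also replace $R$ and $S$ by their localizations at any nonzero $f\in R$.
\end{lemma}

\begin{proof}
For a stable ideal $\mathfrak i\subset R$ we have $\mathfrak iS=S\mathfrak i$.
The ideal $\p=P\cap R$ is stable. The primes minimal over it are stable, and some
product of them lies in $\p$. Since $P$ is prime, one of them lies in $\p$, so
$\p$ is prime. The $R$-modules $S_n/S_{n-1}$ are projective, so $S/\p S$ is a PBW
algebra over $R/\p$. Thus we may assume that $\p=0$.

Let $0\neq f\in R$. The operator $\ad f$ is locally nilpotent on $S$, so the
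powers of $f$ form an Ore set, and $S_f$ is a PBW algebra over $R_f$. By the
preceding paragraph, a prime of $S$ that contains a power of $f$ contains $f$.
Localization therefore identifies $\Spec S_f$ with the open set of primes that do
not contain $f$, and it preserves their Goldie quotient rings. This set contains
$P$. Hence it suffices to prove the assertion for $PS_f$.

It follows also that $\Frac R$ embeds into the Goldie quotient ring of $S/P$. An
element of $\Frac R$ annihilated by $\ad\fa$ is central there, so it lies in $k$.
Thus the zero ideal of $R$ is rational, and by hypothesis it is isolated. Choose
$f\neq0$ lying in all nonzero stable primes. Then $R_f$ has no nonzero proper
stable ideals.
\end{proof}

The map $u\mapsto\ad u|_R$ from $S_1$ to the derivations of $R$ is $R$-linear.
Its kernel $\K$ is a Lie algebra over $R$. It is stable and contains $R$. Let $m$
be the rank of the image. Choose $y_1,\dots,y_m\in R$ whose differentials give a
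basis of the dual of the image over $\Frac R$. After localization we find
$\partial_1,\dots,\partial_m\in S_1$ such that
$$[\partial_i,y_j]=\delta_{ij},\qquad S_1=\K\oplus
R\partial_1\oplus\dots\oplus R\partial_m,$$
and we may assume that $\K$ has an $R$-basis $\kappa_1=1,\kappa_2,\dots,\kappa_n$.

Let $B\subset S$ be the subalgebra generated by $\K$. It is stable and contains
$R$ in its center. The ordered monomials in
$\kappa_2,\dots,\kappa_n,\partial_1,\dots,\partial_m$ form an $R$-basis of $S$.
Therefore
$$B\cong U_R(\K)/(c-1),\qquad S=\bigoplus_\alpha B\partial^\alpha.$$
Here $c$ denotes the central element $\kappa_1$ of $\K$, and
$\partial^\alpha=\partial_1^{\alpha_1}\cdots\partial_m^{\alpha_m}$.

\begin{lemma}\label{control}
The map $Q\mapsto QS$ is a bijection from the stable ideals of $B$ to the ideals
of $S$. It preserves inclusions and products.
\end{lemma}

\begin{proof}
If $Q$ is stable, then $QS=SQ=\bigoplus_\alpha Q\partial^\alpha$. So $QS$ is an
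ideal, $QS\cap B=Q$, and products are preserved.

Conversely, let $J$ be an ideal of $S$ and let $u=\sum b_\alpha\partial^\alpha\in
J$. For $b\in B$ we have
$[b\partial^\alpha,y_j]=\alpha_jb\partial^{\alpha-\epsilon_j}$, where
$\epsilon_j$ is the $j$th unit vector. Take $\alpha$ of maximal total degree with
$b_\alpha\neq0$, and commute $u$ with each $y_j$ exactly $\alpha_j$ times. This
gives $\alpha!\,b_\alpha\in J$. Subtracting $b_\alpha\partial^\alpha$ from $u$
and repeating, we obtain $J=(J\cap B)S$.
\end{proof}

Next we trivialize $\K$ by means of Proposition~\ref{bundle}. For $u\in\fa$
define a matrix $M(u)$ over $R$ by $[u,\kappa_j]=\sum_iM_{ij}(u)\kappa_i$. Put
$Y=\Spec R$ and $E=Y\times\GL_n$, and let $x=(x_{ij})$ be the matrix of
coordinates on $\GL_n$. Extend the derivation $\ad u$ from $R$ to $\OO(E)$ by
$x\mapsto-M(u)x$. These derivations commute with right multiplication by $\GL_n$.
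They are chosen so that the elements
$$e_j=\sum_ix_{ij}\otimes\kappa_i\in\OO(E)\otimes_R\K$$
are annihilated by $\fa$.

Apply Proposition~\ref{bundle} to $E\to Y$ and localize $R$ once more. We obtain
a closed subgroup $\Gamma\subset\GL_n$ and a simple closed subvariety $Z\subset
E$ that is a principal $\Gamma$-bundle over $Y$. Put $T=\OO(Z)$. By
Lemma~\ref{easy}, the only elements of $T$ annihilated by $\fa$ are the scalars.

The $e_j$ form a $T$-basis of $T\otimes_R\K$. Hence the elements of $T\otimes_R\K$
annihilated by $\fa$ form the $k$-space $\kk=\bigoplus_jke_j$. This is a Lie
algebra over $k$, and it contains $c$. The action of $\Gamma$ on $T$ induces a
rational action on $\kk$ by automorphisms that fix $c$. Put $V=U(\kk)/(c-1)$.
Then
\begin{equation}\label{triv}
T\otimes_RB\cong T\otimes_kV.
\end{equation}
On the right hand side $\fa$ acts only on $T$, and $\Gamma$ acts diagonally.

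\begin{lemma}\label{galois}
The relation $T\otimes_RQ=T\otimes_kI$ is a bijection between the stable ideals
$Q\subset B$ and the $\Gamma$-stable ideals $I\subset V$. It preserves inclusions
and products.
\end{lemma}

\begin{proof}
By descent along the principal bundle $Z\to Y$, the map $Q\mapsto T\otimes_RQ$ is
a bijection from the ideals of $B$ to the $\Gamma$-stable ideals of
$T\otimes_RB$. Its inverse takes $\Gamma$-invariants. Both maps respect stability
under $\fa$. It remains to show that every stable $T$-submodule $J\subset
T\otimes V$ equals $T\otimes I$, where $I=\{v\mid1\otimes v\in J\}$.

Passing to the vector space $V/I$, we may assume that $I=0$. Suppose $J\neq0$,
and choose a nonzero element $\sum_{i=1}^rt_i\otimes v_i$ of $J$ with $r$
minimal. Then the $v_i$ are linearly independent. The coefficients of $v_1$ in
the elements of $J\cap\bigoplus_iT\otimes v_i$ form a nonzero stable ideal of
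$T$. So we may take $t_1=1$. Every element of $\fa$ now maps our sum to a shorter
one, and hence to zero. Thus all $t_i$ lie in $k$, which contradicts $I=0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{PBW}]
By Lemmas~\ref{control} and \ref{galois}, the ideals of $S$ correspond to the
$\Gamma$-stable ideals of $V$, and prime ideals correspond to $\Gamma$-prime
ones. Let $P=QS$ correspond to $I$. We claim that $I$ is $\Gamma$-rational.

Let $z$ be a $\Gamma$-invariant central element of the Goldie quotient ring of
$V/I$. The elements $v\in V/I$ with $zv\in V/I$ form a $\Gamma$-stable ideal
$I'/I$ that contains a regular element. Multiplication by $z$ is a
$\Gamma$-equivariant bimodule map $I'/I\to V/I$. Tensor it with $T$ and take
$\Gamma$-invariants. By (\ref{triv}) we get a $B$-bimodule map
$$\psi:Q'/Q\to B/Q$$
that commutes with $\ad\fa$, where $Q'\supsetneq Q$ corresponds to $I'$.

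Since $S$ is a free left $B$-module, $\psi\otimes_B\id_S$ is a map of right
$S$-modules $\Psi:Q'S/P\to S/P$. For $u\in S_1$, $b\in Q'/Q$, and $w\in S$ we
have
$$\Psi(ubw)=\psi([u,b])w+\psi(b)uw=[u,\psi(b)]w+\psi(b)uw=u\Psi(bw).$$
Thus $\Psi$ is a bimodule map defined on a nonzero ideal of the prime noetherian
ring $S/P$. Such a map is multiplication by a central element of the Goldie
quotient ring. Since $P$ is rational, $\Psi$ is a scalar $\lambda\in k$. Then
$\psi=\lambda$, and tensoring with $T$ gives $(z-\lambda)(I'/I)=0$. Hence
$z=\lambda$, as claimed.

By Theorem~\ref{Lorenz}, $I=\bigcap_\gamma\gamma I_0$ with $I_0$ rational. The
algebra $V$ is a quotient of $U(\kk)$, so $I_0$ is locally closed. By the second
part of Theorem~\ref{Lorenz}, the intersection of the $\Gamma$-primes that
strictly contain $I$ is strictly larger than $I$. Therefore the intersection of
the primes that strictly contain $P$ is strictly larger than $P$, i.e., $P$ is
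locally closed.
\end{proof}

The Poisson enveloping algebra of a smooth affine Poisson variety is the
enveloping algebra of its cotangent Lie algebroid. Its modules are the Poisson
modules. By \cite{Ri} it is a PBW algebra over the coordinate ring, and the
stable ideals of the coordinate ring are the Poisson ideals. So
Theorems~\ref{main} and \ref{PBW} give

\begin{corollary}
The Poisson enveloping algebra of an affine Poisson homogeneous space, or of an
affine Poisson--Hopf algebra, satisfies the Dixmier--Moeglin equivalence.
\hfill $\square$
\end{corollary}

\section{Abelian extensions of enveloping algebras}\label{shopf}

Let $\h$ be a finite-dimensional Lie algebra and $\varpi:H\to U(\h)$ a surjection
of Hopf algebras. Put
$$\rho=(\id\otimes\varpi)\Delta,\qquad A=\{h\in H\mid\rho(h)=h\otimes1\}.$$
We impose two conditions:

\begin{itemize}
\item[(d)] $A$ is a commutative affine Hopf subalgebra, so $A=\OO(G)$ for an
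affine algebraic group $G$;
\item[(e)] the extension is cleft, i.e., there is a map of right
$U(\h)$-comodules $j:U(\h)\to H$ with $j(1)=1$.
\end{itemize}

The coalgebra $U(\h)$ is connected, so $j$ is convolution invertible. Hence
$f\otimes u\mapsto fj(u)$ is a bijection $A\otimes U(\h)\to H$, see
\cite[Section~7.2]{Mon}. This class contains all bicrossproducts of $U(\h)$ and
$\OO(G)$, with arbitrary cocycles \cite[Chapter~6]{Ma}. In general $H$ is neither
commutative nor cocommutative.

\begin{theorem}\label{hopf}
Under the conditions (d) and (e), $H$ is an affine noetherian Hopf algebra of
finite Gelfand--Kirillov dimension, and it satisfies the Dixmier--Moeglin
equivalence.
\end{theorem}

\begin{proof}
Let $U_n$ be the standard filtration of $U(\h)$, and put
$S_n=\rho^{-1}(H\otimes U_n)=Aj(U_n)$. The leading term of $\rho$ gives an
algebra isomorphism $\gr H\cong A\otimes\Sym\h$. Thus $H$ is a PBW algebra over
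$A$. In particular it is affine and noetherian. Give a finite set of generators
of $A$ degree $1$, and give $j(\h)$ a sufficiently large degree. The resulting
filtration has finite-dimensional terms and a commutative affine associated
graded algebra, so the Gelfand--Kirillov dimension is finite.

Consider
$$N=\{h\in H\mid\rho(h)-h\otimes1\in1\otimes\h\}=A+j(\h).$$
This space is closed under commutators. The derivations $D_h=\ad h|_A$, $h\in N$,
form a finite-dimensional Lie algebra $\lag$ of vector fields on $G$. They
generate the $A$-module $\ad S_1|_A$. By Theorem~\ref{PBW}, it is enough to prove
the Dixmier--Moeglin equivalence for the $\lag$-variety $G$.

Let $h\in N$. The identity $(\id\otimes\rho)\Delta=(\Delta\otimes\id)\rho$ shows
that $\Delta h-1\otimes h\in H\otimes A$. Write
$$\Delta h=1\otimes h+\sum_ih_i\otimes f_i$$
with linearly independent $f_i\in A$. Put $\rho'=(\varpi\otimes\id)\Delta$. Then
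$\rho'(f)=1\otimes f$ for $f\in A$, and
$(\rho\otimes\id)\Delta=(\id\otimes\rho')\Delta$. Applying the last identity to
$h$, we get
$$\rho(h_i)=h_i\otimes1+1\otimes\varpi(h_i).$$
Application of $\varpi\otimes\id$ shows that $\varpi(h_i)$ is primitive. Hence
$h_i\in N$.

For $f\in A$ we now compute, in Sweedler's notation,
$$\Delta(D_hf)=[\Delta h,\Delta f]=f_{(1)}\otimes
D_hf_{(2)}+\sum_iD_{h_i}f_{(1)}\otimes f_if_{(2)}.$$
In terms of vector fields this reads
$$D_h(gg')=(L_g)_*D_h(g')+\sum_if_i(g')\,(R_{g'})_*D_{h_i}(g).$$
So every right translate of $D_h$ is the sum of a left invariant field and an
element of $\lag$.

Identify $\g$ with the left invariant fields and put $\dd=\g+\lag$. We have shown
that this finite-dimensional space is stable under $\Ad_g:=(R_{g^{-1}})_*$. This
action is algebraic, extends the adjoint action on $\g$, and has differential
$b\mapsto[b,\,\cdot\,]$. In particular $[\g,\dd]\subset\dd$, so $\dd$ is a Lie
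algebra and (a) holds. The fields in $\dd$ that vanish at the identity form a
subalgebra $\q$ satisfying (b). The subalgebra $\varphi(g)=(R_g)_*\q$ consists of
the fields in $\dd$ that vanish at $g$. Therefore (\ref{va}) gives $v_a=a$ for
all $a\in\dd$, and Theorem~\ref{dress} applies.
\end{proof}

\appendix

\section{Arbitrary ground fields}

Here we extend Corollary~\ref{PH} by a standard descent argument.

\begin{theorem}\label{field}
Every affine Poisson--Hopf algebra $A$ over a field $k$ of characteristic zero
satisfies the Poisson Dixmier--Moeglin equivalence.
\end{theorem}

\begin{proof}
By \cite{Oh, Go} we only need to show that a Poisson rational prime $P$ is
Poisson locally closed. Let $\bar k$ be an algebraic closure of $k$, and put
$\bar A=A\otimes_k\bar k$. The primes $P_1,\dots,P_r$ minimal over $P\bar A$ are
Poisson and contract to $P$.

The field $F_i=\Frac(\bar A/P_i)$ is algebraic over $F=\Frac(A/P)$. If $t\in F_i$
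is Poisson central, then so are the coefficients of its minimal polynomial over
$F$. Hence $t$ is algebraic over $k$, and $P_i$ is Poisson rational. By
Corollary~\ref{PH} there is an ideal $J_i\supsetneq P_i$ contained in every
Poisson prime that strictly contains $P_i$. The domain $\bar A/P_i$ is integral
over $A/P$, so $J_i\cap A\supsetneq P$. As $P$ is prime, the ideal
$J=\bigcap_i(J_i\cap A)$ strictly contains $P$.

Let $P'\supsetneq P$ be a Poisson prime of $A$. A prime minimal over $P'\bar A$
is Poisson, contracts to $P'$, and strictly contains some $P_i$. It therefore
contains $J_i$. Thus $P'\supset J$, and $P$ is Poisson locally closed.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLLM} J.~Bell, S.~Launois, O.~Le\'on S\'anchez, R.~Moosa, {\it Poisson
algebras via model theory and differential-algebraic geometry}, J. Eur. Math.
Soc. {\bf 19} (2017), 2019--2049.

\bibitem{BLM} J.~Bell, O.~Le\'on S\'anchez, R.~Moosa, {\it $D$-groups and the
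Dixmier--Moeglin equivalence}, Algebra Number Theory {\bf 12} (2018), 343--378.

\bibitem{BL} J.~Bell, W.~H.~Leung, {\it The Dixmier--Moeglin equivalence for
cocommutative Hopf algebras of finite Gelfand--Kirillov dimension}, Algebr.
Represent. Theory {\bf 17} (2014), 1843--1852.

\bibitem{BG} K.~A.~Brown, K.~R.~Goodearl, {\it Lectures on algebraic quantum
groups}, Birkh\"auser, 2002.

\bibitem{BGo} K.~A.~Brown, I.~Gordon, {\it Poisson orders, symplectic reflection
algebras and representation theory}, J. Reine Angew. Math. {\bf 559} (2003),
193--216.

\bibitem{Di} J.~Dixmier, {\it Id\'eaux primitifs dans les alg\`ebres
enveloppantes}, J. Algebra {\bf 48} (1977), 96--112.

\bibitem{Dr} V.~G.~Drinfeld, {\it On Poisson homogeneous spaces of Poisson--Lie
groups}, Theoret. and Math. Phys. {\bf 95} (1993), 524--525.

\bibitem{Du} M.~Duflo, {\it Certaines alg\`ebres de type fini sont des alg\`ebres
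de Jacobson}, J. Algebra {\bf 27} (1973), 358--365.

\bibitem{EL} S.~Evens, J.-H.~Lu, {\it On the variety of Lagrangian subalgebras,
I}, Ann. Sci. \'Ecole Norm. Sup. {\bf 34} (2001), 631--668.

\bibitem{Go} K.~R.~Goodearl, {\it A Dixmier--Moeglin equivalence for Poisson
algebras with torus actions}, Contemp. Math. {\bf 419} (2006), 131--154.

\bibitem{HL} T.~J.~Hodges, T.~Levasseur, {\it Primitive ideals of
$\mathbf C_q[SL(3)]$}, Comm. Math. Phys. {\bf 156} (1993), 581--605.

\bibitem{IS} R.~S.~Irving, L.~W.~Small, {\it On the characterization of primitive
ideals in enveloping algebras}, Math. Z. {\bf 173} (1980), 217--221.

\bibitem{KS} E.~Karolinsky, A.~Stolin, {\it Classical dynamical r-matrices,
Poisson homogeneous spaces, and Lagrangian subalgebras}, arXiv:math/0110319.

\bibitem{Ko} E.~R.~Kolchin, {\it Differential algebra and algebraic groups},
Academic Press, 1973.

\bibitem{LLS} S.~Launois, O.~Le\'on S\'anchez, {\it On the Dixmier--Moeglin
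equivalence for Poisson--Hopf algebras}, Adv. Math. {\bf 346} (2019), 48--69.

\bibitem{Lo1} M.~Lorenz, {\it Group actions and rational ideals}, Algebra Number
Theory {\bf 2} (2008), 467--499.

\bibitem{Lo2} M.~Lorenz, {\it Algebraic group actions on noncommutative spectra},
Transform. Groups {\bf 14} (2009), 649--675.

\bibitem{Lu} J.-H.~Lu, {\it A note on Poisson homogeneous spaces}, Contemp. Math.
{\bf 450} (2008), 173--198.

\bibitem{LY} J.-H.~Lu, M.~Yakimov, {\it Group orbits and regular partitions of
Poisson manifolds}, Comm. Math. Phys. {\bf 283} (2008), 729--748.

\bibitem{Ma} S.~Majid, {\it Foundations of quantum group theory}, Cambridge
University Press, 1995.

\bibitem{Mo} C.~Moeglin, {\it Id\'eaux bilat\`eres des alg\`ebres enveloppantes},
Bull. Soc. Math. France {\bf 108} (1980), 143--186.

\bibitem{MR} C.~Moeglin, R.~Rentschler, {\it Orbites d'un groupe alg\'ebrique
dans l'espace des id\'eaux rationnels d'une alg\`ebre enveloppante}, Bull. Soc.
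Math. France {\bf 109} (1981), 403--426.

\bibitem{Mon} S.~Montgomery, {\it Hopf algebras and their actions on rings}, CBMS
Regional Conference Series {\bf 82}, Amer. Math. Soc., 1993.

\bibitem{Oh} S.-Q.~Oh, {\it Symplectic ideals of Poisson algebras and the Poisson
structure associated to quantum matrices}, Comm. Algebra {\bf 27} (1999),
2163--2180.

\bibitem{Ri} G.~S.~Rinehart, {\it Differential forms on general commutative
algebras}, Trans. Amer. Math. Soc. {\bf 108} (1963), 195--222.

\bibitem{Ro} M.~Rosenlicht, {\it Some basic theorems on algebraic groups}, Amer.
J. Math. {\bf 78} (1956), 401--443.

\bibitem{Se} A.~Seidenberg, {\it Differential ideals in rings of finitely
generated type}, Amer. J. Math. {\bf 89} (1967), 22--42.

\bibitem{STS} M.~A.~Semenov-Tian-Shansky, {\it Dressing transformations and
Poisson group actions}, Publ. Res. Inst. Math. Sci. {\bf 21} (1985), 1237--1260.

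\bibitem{Ya} M.~Yakimov, {\it Symplectic leaves of complex reductive Poisson--Lie
groups}, Duke Math. J. {\bf 112} (2002), 453--509.

\end{thebibliography}

\end{document}
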